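\documentclass[acmsmall,screen,nonacm]{acmart}
\setcopyright{none}
\usepackage{enumitem}

\theoremstyle{acmplain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{acmdefinition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\ISO}{ISO}
\DeclareMathOperator{\Hall}{Hall}
\newcommand{\Bij}{\mathrm{Bij}}

\title{Quasipolynomial Refutations of Graph Isomorphism Formulas by Local Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Symmetry rules allow a resolution proof to reuse a derivation after renaming its variables. Formulas asserting that two graphs are isomorphic can require exponentially long refutations even when all symmetries of the formula may be used. It has been open whether this remains true for Krishnamurthy's local symmetry rule, which also admits symmetries of subformulas. We show that it does not. For any two non-isomorphic graphs on $n$ vertices, resolution with the local rule has a refutation of length $n^{O(\log^2 n)}$. For graphs of bounded degree, polynomial length suffices. The refutations apply symmetries inside invariant subcubes and glue the resulting derivations together, which lets them follow the group-theoretic recursions of Luks and Babai without extension variables.
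\end{abstract}

\maketitle

\section{Introduction}

\emph{Symmetry rules} let a propositional proof treat one case and dismiss others as renamings of it. Krishnamurthy~\cite{Kri85} introduced two such rules for resolution. The \emph{global} rule, used in the systems SR-I and SRC-I, admits renamings that preserve the whole input formula. The \emph{local} rule, used in SR-II and SRC-II, only requires that the axioms behind the renamed clause are sent to axioms. Both rules shorten some proofs exponentially, and both are subject to exponential lower bounds~\cite{AU00,Sze05,Urq99}. Versions with small symmetries were recently studied by Gaevoy~\cite{Gae26}.

\emph{Graph isomorphism formulas} are a natural test for these rules. The formula $\ISO(G,H)$ says that the graphs $G$ and $H$ are isomorphic, so a refutation certifies that they are not. Constructions going back to Cai, F\"urer and Immerman~\cite{CFI92} force exponential length in resolution~\cite{Tor13} and linear degree in algebraic and semi-algebraic systems~\cite{BG15,OWWZ14}. Schweitzer and Seebach~\cite{SS21} found polynomial refutations for two families: the Cai--F\"urer--Immerman graphs with the global rule, and multipedes with the local rule. They asked whether isomorphism formulas can be hard in the presence of symmetry rules. Tor\'an and W\"orz~\cite{TW23} answered this for the global rule by an exponential lower bound, and the local rule remained open. To our knowledge, no subexponential upper bound was known for it, even for cubic graphs.

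Isomorphism can be decided in polynomial time for bounded degree~\cite{Luk82}, and in time $n^{O(\log^2 n)}$ in general~\cite{Bab16,Hel17}. These algorithms do not translate directly into refutations. Babai's algorithm deduces auxiliary structures from the input and continues with their automorphism groups. The local rule, in contrast, inspects the axioms from which a structure was deduced, and these may have no symmetry at all. Nor are there extension variables with which to name groups or cosets.

\paragraph{Motivation and outline.}
Our approach to this obstacle has a parallel in the work of Seip, Hofstadler, Kauers and Seidl on dependency quantified Boolean formulas~\cite{SHKS}. They apply a symmetry only on a \emph{cluster}, an invariant subcube of assignments, and \emph{glue} the result to the rest of an interpretation. We borrow these two terms for a similar pattern in derivations. The literals that delimit a cluster are carried along in every clause, so all symmetries of the cluster remain available. They are removed only when the derivations are glued. The paper proceeds in four steps.

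\begin{enumerate}[label=(\roman*)]
\item Section~\ref{sec:prelim} fixes the proof system and states the three results from group theory that we use.
\item Section~\ref{sec:clusters} introduces clusters, shows that $n^2$ clauses give access to a whole coset of solutions, and proves the gluing lemma.
\item Section~\ref{sec:johnson} treats groups with a large alternating quotient. We use Babai's local certificates, but not his Split-or-Johnson routine. A counting argument shows that either a few case distinctions give a balanced colouring, or a further choice can be made without loss of generality.
\item Section~\ref{sec:main} proves the bound $n^{O(\log^2 n)}$ for all graphs (Theorem~\ref{thm:main}) and a polynomial bound for bounded degree (Theorem~\ref{thm:degree}).
\end{enumerate}

These results settle whether isomorphism formulas can be exponentially hard for the local rule. The finer question of superpolynomial hardness is settled here only for bounded degree; see Remark~\ref{rem:open}.

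\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$ and fix $V=[n]$ with $n\ge2$. Logarithms have base~$2$. All graphs are simple and have vertex set $V$, and edge sets are symmetric subsets of $V\times V$.

\subsection{Permutation Groups}

A \emph{base} of a permutation group is a set of points with trivial pointwise stabiliser. A group acting on a set $R$ is a \emph{giant on $R$} if the permutations it induces include $\Alt(R)$. Suppose that $\Delta\le\Sym(V)$ also acts on $R$ and is a giant there. A vertex $v$ is \emph{affected} if its stabiliser $\Delta_v$ is not a giant on $R$. The affected vertices form a $\Delta$-invariant set.

\begin{thm}[Unaffected stabilisers, Babai~\cite{Bab16}]\label{thm:babai}
Let $\Delta\le\Sym(V)$ act as a giant on $R$, where $|R|>\max\{8,2+\log n\}$. Then the pointwise stabiliser in $\Delta$ of all unaffected vertices is a giant on $R$.
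\end{thm}

\begin{thm}[Liebeck~\cite{Lie84}]\label{thm:liebeck}
A primitive group of degree $q\ge2$ has a base of size less than $9\log q$, or it lies between $\Alt(k)^\ell$ and $\Sym(k)\wr\Sym(\ell)$ in the product action on $\ell$-tuples of $t$-subsets of $[k]$, for some $\ell\ge1$ and $1\le t\le k/2$.
\end{thm}

\begin{thm}[Babai, Cameron and P\'alfy~\cite{BCP82}]\label{thm:bcp}
For every $b$ there is an $e$ such that a primitive group of degree $q$ whose composition factors all have order at most $b$ has order at most $q^e$.
\end{thm}

\subsection{Resolution with the Local Symmetry Rule}

An SR-II \emph{derivation} from a CNF $F$ is a sequence of clauses, each equipped with a subset of $F$ called its \emph{support}. There are three kinds of steps.
\begin{enumerate}[label=(\roman*)]
\item An axiom $C\in F$ may be written down, with support $\{C\}$.
\item Two earlier lines may be resolved. The support is the union of their supports.
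\item If $C$ is an earlier line with support $A$, and $\gamma$ is a permutation of the variables with $\gamma A\subseteq F$, then $\gamma C$ may be inferred, with support $A\cup\gamma A$.
\end{enumerate}
A \emph{refutation} ends in the empty clause $\bot$, and its \emph{length} is its number of lines. Keeping both $A$ and $\gamma A$ in~(iii) is the most restrictive reading of the rule. The system SRC-II also allows sign changes, so our upper bounds apply to it as well.

\begin{rem}[Convention]
We also use weakening, and tautological clauses with empty support. Both can be eliminated without increasing the length, by replacing each non-tautological line in turn by a subclause. Supports only shrink in this process. The one unusual case is a resolution step with a tautological premise and a non-tautological conclusion, and there the conclusion contains the other premise.
\end{rem}

\subsection{Graph Isomorphism Formulas}

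The formula $\ISO(G,H)$ has a variable $x_{u,v}$, read as ``$u$ is mapped to $v$'', for all $u,v\in V$. Its axioms are
\begin{align*}
&\textstyle\bigvee_{v\in V}x_{u,v} &&\text{for } u\in V &&\text{(totality)},\\
&\neg x_{u,v}\vee\neg x_{u',v} &&\text{for } u\ne u' &&\text{(injectivity)},\\
&\neg x_{u,v}\vee\neg x_{u',v'} &&\text{for } u\ne u',\ v\ne v',\ (u,u')\in E(G)\not\Leftrightarrow(v,v')\in E(H) &&\text{(edges)}.
\end{align*}
Let $\Bij$ be the set of totality and injectivity axioms. It is invariant under all permutations of either index. The following is Krishnamurthy's pigeonhole argument~\cite{Kri85}.

\begin{lemma}[Hall clauses]\label{lem:hall}
For $S,S'\subseteq V$ with $|S|>|S'|$, the clause $\Hall(S,S')=\bigvee_{u\in S,\,v\notin S'}x_{u,v}$ has a derivation from $\Bij$ of length $O(n^3)$.
\end{lemma}
\begin{proof}
We may assume $|S|=|S'|+1$. For $S'=\emptyset$ the clause is an axiom. Otherwise fix $w\in S'$. The clauses $\Hall(S\setminus\{a\},S'\setminus\{w\})$ for $a\in S$ are renamings of each other, so only one of them has to be derived by induction. They weaken to
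\[
\Hall(S,S')\vee\textstyle\bigvee_{u\in S\setminus\{a\}}x_{u,w}.
\]
Resolving with injectivity axioms gives $\Hall(S,S')\vee\neg x_{a,w}$ for each $a$. Resolving these with one of the displayed clauses gives $\Hall(S,S')$. The induction step takes $O(n^2)$ lines.
\end{proof}

In particular, the \emph{surjectivity} clause $\bigvee_u x_{u,v}$ is $\Hall(V,V\setminus\{v\})$. For $v\neq v'$, the \emph{functionality} clause $\neg x_{u,v}\vee\neg x_{u,v'}$ follows from $\Hall(V\setminus\{u\},V\setminus\{v,v'\})$ and injectivity. We derive all these clauses first. Encodings that include them as axioms are therefore covered too.

\section{Symmetries of Clusters}\label{sec:clusters}

In this section we set up the operations from which our refutations are assembled. We identify a partial map on $V$ with its graph, and a bijection with the assignment that it defines. For $\alpha,Z\subseteq V\times V$ put
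\[
\neg\alpha=\bigvee_{(u,v)\in\alpha}\neg x_{u,v},\qquad Z^\vee=\bigvee_{(u,v)\in Z}x_{u,v}.
\]
From now on, $\gamma\in\Sym(V)$ acts on variables through the second index, $x_{u,v}\mapsto x_{u,\gamma v}$, and likewise on $\alpha$ and $Z$. On edge sets, and on the windows of Section~\ref{sec:windows}, it acts in both coordinates.

\subsection{Clusters and Frames}

\begin{defi}[Cluster]
A \emph{cluster} is a pair $K=(A,Z)$ with $\Bij\subseteq A\subseteq\ISO(G,H)$ and $Z\subseteq V\times V$. Its \emph{solutions} $\Sol(K)$ are the bijections that satisfy $A$ and are disjoint from $Z$. A set $\alpha\subseteq V\times V$ is \emph{dead} in $K$ if no solution contains it. We write $K\vdash C$ if the derivation constructed so far contains $C\vee Z^\vee$ with support inside $A$.
\end{defi}

A cluster $(A',Z')$ \emph{refines} $(A,Z)$ if $A'\supseteq A$ and $Z'\supseteq Z$. Derived clauses pass to refinements by weakening, and resolution can be carried out within a cluster. Two further operations are used throughout.
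\begin{itemize}
\item \emph{Branching.} If $K\vdash C\vee\neg\beta$ for all maps $\beta\colon S\to V$, then $K\vdash C$ follows from the totality axioms in $O(n^{|S|})$ steps.
\item \emph{Renaming.} If $(A,Z)\vdash C$ and $\gamma A=A$, then $(A,\gamma Z)\vdash\gamma C$ follows in one step.
\end{itemize}

We call $K=(A,Z)$ \emph{homogeneous} if it has no solutions, or if $\Sol(K)$ is a coset $\Gamma\sigma$ of a group $\Gamma\le\Sym(V)$ that preserves $A$ and $Z$. In the second case $\Gamma$ is determined by $\Sol(K)$ and is called \emph{the group of $K$}.

\begin{defi}[Frame]
Let $K$ be homogeneous. If it has no solutions, its \emph{frame} is $\{\bot\}$. Otherwise a frame is given by a solution $\sigma$ and an ordering $u_1,\dots,u_n$ of $V$. It consists of the clauses $\neg\alpha$ for all dead sets of the form
\[
\alpha=\sigma|_{\{u_1,\dots,u_{i-1}\}}\cup\{(u_i,v)\}.
\]
A cluster $K$ is \emph{framed} if it is homogeneous and $K\vdash C$ for all clauses $C$ of some frame.
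\end{defi}

A frame has at most $n^2$ clauses. If $\gamma A=A$, then renaming turns a frame of $(A,Z)$ into a frame of $(A,\gamma Z)$.

\begin{ex}\label{ex:start}
The cluster $K_0=(\Bij,\emptyset)$ has group $\Sym(V)$. Its dead maps are the non-injective ones, so it is framed by weakening injectivity axioms.

Now suppose that unit clauses $\neg x_{u,v}$ have been derived from edge axioms for all $(u,v)\in Z$. Using them at once would put those axioms into the support of later lines. In the cluster $(\Bij,Z)$, every permutation preserving $Z$ remains available, and the unit clauses are needed only at the end.
\end{ex}

Frames are clausal versions of stabiliser chains. The next proof imitates the base change procedure of Sims~\cite{Sim71}.

\begin{lemma}[Queries]\label{lem:query}
If $K$ is framed and $\alpha$ is dead in $K$, then $K\vdash\neg\alpha$ can be obtained in $O(n^4)$ steps.
\end{lemma}
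\begin{proof}
This is immediate if $K$ has no solutions, and it follows from functionality if $\alpha$ is not a partial map. So let $\Sol(K)=\Gamma\sigma$, where $\sigma$ is the solution in the frame, and let $\alpha$ be a partial map.

Suppose first that its domain is an initial segment of the ordering. Let $\alpha'$ be its shortest dead restriction to an initial segment. Without its last pair, $\alpha'$ lies in a solution $\gamma\sigma$. Hence $\neg(\gamma^{-1}\alpha')$ belongs to the frame. Renaming by $\gamma$ and weakening give $K\vdash\neg\alpha$.

Next we derive the frame for the ordering in which $u_i$ and $u_{i+1}$ are exchanged. Only the clauses at positions $i$ and $i+1$ change. Those at position $i+1$ are covered by the first case. At position $i$ we have dead maps
\[
\beta=\sigma|_{\{u_1,\dots,u_{i-1}\}}\cup\{(u_{i+1},v)\}.
\]
Each $\beta\cup\{(u_i,w)\}$ is covered by the first case, and branching on $u_i$ gives $\neg\beta$. An exchange thus costs $O(n^2)$ steps. After $O(n^2)$ exchanges, the domain of any given $\alpha$ is an initial segment.
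\end{proof}

\subsection{Gluing}

For a cluster $M$ and sets $Q,P\subseteq V$, let $M[Q\to P]$ be obtained by adding to its set $Z$ all pairs $(u,v)$ for which exactly one of $u\in Q$ and $v\in P$ holds. Its solutions are the solutions of $M$ that map $Q$ onto $P$. If $M$ is homogeneous, then so is $M[Q\to P]$, the group being replaced by the setwise stabiliser of $P$.

A set $P$ is \emph{pinned} for a group $\Gamma$ if there is $S\subseteq P$ with $|S|\le2$ such that $\gamma S\subseteq P$ implies $\gamma P=P$ for $\gamma\in\Gamma$. A pinned set has at most $n^2$ images under $\Gamma$. For example, a block of imprimitivity is pinned by any one of its vertices.

\begin{lemma}[Gluing]\label{lem:glue}
Let $K$ be framed with $\Sol(K)=\Gamma\sigma$, let $P$ be pinned for $\Gamma$, and put $Q=\sigma^{-1}P$. Let $M$ refine $K$, and let $P'$ range over the images of $P$ under $\Gamma$. Each of the following takes $n^{O(1)}$ steps.
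\begin{enumerate}[label=(\roman*)]
\item If $M$ is framed, then $M[Q\to P']$ can be framed.
\item If $M[Q\to P']\vdash C$ for all $P'$, then $M\vdash C$ can be obtained.
\item If $M$ is homogeneous and all $M[Q\to P']$ are framed, then $M$ can be framed.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ pin $P$, and put $S_0=\sigma^{-1}S\subseteq Q$. A solution of $K$ that maps $S_0$ into $P'$ then maps $Q$ onto $P'$.

(i) Let $\alpha$ be dead in $M[Q\to P']$, and let $\beta\colon S_0\to V$. If $\beta(S_0)\not\subseteq P'$, then $\beta$ contains one of the added pairs, so $M[Q\to P']\vdash\neg\beta$ by a tautology. Otherwise $\alpha\cup\beta$ is dead in $M$, and Lemma~\ref{lem:query} applies. Branching gives $\neg\alpha$. We do this for each clause of a frame, with $\alpha=\emptyset$ if there are no solutions.

(ii) By branching, it suffices to obtain $M\vdash C\vee\neg\beta$ for every $\beta\colon S_0\to V$. If $\beta$ is dead in $K$, use Lemma~\ref{lem:query}. Otherwise all solutions of $K$ containing $\beta$ map $Q$ onto the same set $P'$. For each pair $(u,v)$ added in $M[Q\to P']$, Lemma~\ref{lem:query} therefore gives $K\vdash\neg\beta\vee\neg x_{u,v}$. Resolve these clauses with the line witnessing $M[Q\to P']\vdash C$.

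(iii) A set that is dead in $M$ is dead in every $M[Q\to P']$. Apply Lemma~\ref{lem:query} and~(ii) to each clause of a frame of $M$.
\end{proof}

The lemma can be iterated with the same $K$. A case distinction over the images of $j$ pinned sets has at most $n^{2j}$ cases, and gluing them costs $n^{2j+O(1)}$ steps.

\subsection{Windows}\label{sec:windows}

Following Luks~\cite{Luk82}, we add the edge axioms gradually. For $W\subseteq V\times V$, let $K+W$ be obtained from $K$ by adding all edge axioms $\neg x_{u,v}\vee\neg x_{u',v'}$ with $(v,v')\in W$. A bijection $\pi$ satisfies them precisely when
\[
\pi E(G)\cap W=E(H)\cap W.
\]

Let $K$ have group $\Gamma$. A \emph{window} for $K$ is a union $W$ of products $X\times Y$ of $\Gamma$-orbits. Its \emph{grain} is the largest size $|X||Y|$ of such a product. For a window, $K+W$ is homogeneous. Indeed, the group
\[
\Gamma^W=\{\gamma\in\Gamma\mid\gamma(E(H)\cap W)=E(H)\cap W\}
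\]
preserves $K+W$, and the solutions, if there are any, form one of its cosets.

\begin{defi}[Cost]
For fixed $n$ and real $m\ge1$, let $f(m)\ge1$ be the least bound with the following property. For all graphs $G,H$, every framed cluster $K$ and every window $W$ of grain at most $m$, the cluster $K+W$ can be framed in at most $f(m)$ further steps.
\end{defi}

The function $f$ is nondecreasing, and the proof of Theorem~\ref{thm:main} will show that it is finite. If a framed cluster has no solutions, all its refinements are framed by weakening. We omit this trivial case below.

\section{Johnson Actions}\label{sec:johnson}

We now treat the groups whose orbits cannot be broken up by a few case distinctions alone.

\begin{defi}[Johnson action]
Let $X$ be a non-empty $\Gamma$-invariant set. A \emph{Johnson action} on $X$ consists of
\begin{enumerate}[label=(\roman*)]
\item integers $1\le t\le k/2$ and an action of $\Gamma$ on $[k]$;
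\item a $\Gamma$-equivariant map $s$ from $X$ onto the $t$-subsets of $[k]$, with fibres of equal size;
\item a set $D\subseteq[k]$ such that $\Gamma$ fixes $[k]\setminus D$ pointwise and is a giant on $D$.
\end{enumerate}
\end{defi}

Since $\binom kt\le n$, we have $k\le n$ and $t\le\log n$. Throughout this section, $K$ is a framed cluster whose group $\Gamma$ has a Johnson action on $X$, and $Y$ is a non-empty $\Gamma$-invariant set. We put
\[
W=X\times Y,\qquad m=|W|,\qquad L=K+W,\qquad r=\lceil\log n\rceil+9,
\]
and we assume
\begin{equation}\label{eq:large}
k\ge2r\qquad\text{and}\qquad |D|\ge 3k/4-1.
\end{equation}
In particular, $|D|\ge r$. After renaming the vertices of $G$, we may also assume that the identity is a solution, so that $\Sol(K)=\Gamma$. Our aim is to frame $L$.

The sets $P_i=\{v\in X\mid i\in s(v)\}$ are distinct and satisfy $\gamma P_i=P_{\gamma i}$. Each is pinned by vertices $v,v'$ with $s(v)\cap s(v')=\{i\}$. Call a pair $(i,p)$ \emph{admissible} if $p$ lies in the $\Gamma$-orbit of $i$, that is, if $i,p\in D$ or $i=p$. We abbreviate $M[P_i\to P_p]$ to $M[i\to p]$, and write $M[\mu]$ for the result of imposing all pairs in a set $\mu$.

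If $\mu$ consists of admissible pairs, then $K[\mu]$ can be framed in $n^{O(1)}$ steps by Lemma~\ref{lem:glue}(i). When $\mu$ is not a partial injection there are no solutions, so this gives $K[\mu]\vdash\bot$.

\subsection{Colourings}

For a colouring $c$ of $[k]$ and $J\subseteq[k]$, let $c(J)$ be the multiset of colours on $J$. Given two colourings $c,c'$, let $M[c,c']$ be obtained from $M$ by adding to $Z$ all pairs $(u,v)\in X\times X$ with $c(s(u))\ne c'(s(v))$. A map $\mu$ \emph{preserves colours} if $c'(\mu(i))=c(i)$ on its domain. We write $\Gamma_{c'}$ for the stabiliser of $c'$.

\begin{lemma}[Colour clusters]\label{lem:colour}
The solutions of $K[c,c']$ are the elements of $\Gamma$ that preserve colours. Moreover, each of the following takes $n^{O(\log n)}$ steps.
\begin{enumerate}[label=(\roman*)]
\item The cluster $K[c,c']$ can be framed.
\item Let $M$ refine $K$, and suppose that $M[i\to p]\vdash\bot$ for all admissible $(i,p)$ with $c(i)\ne c'(p)$. Then $M[c,c']\vdash C$ yields $M\vdash C$.
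\end{enumerate}
\end{lemma}
\begin{proof}
We begin with an observation. Let $\mu$ be injective on a $(t+1)$-set $I$, with $c(J)=c'(\mu J)$ for all $t$-sets $J\subseteq I$. Then $\mu$ preserves colours on $I$. To see this, let $\delta_i$ be the difference of the unit vectors of the colours $c(i)$ and $c'(\mu(i))$. Any $t$ of these $t+1$ vectors sum to zero. Hence they are all equal, and therefore zero.

The description of the solutions follows. Since $\Gamma_{c'}$ preserves the added pairs, $K[c,c']$ is homogeneous.

(i) First let $(i,p)$ be admissible with $c(i)\ne c'(p)$. We derive $K[c,c'][i\to p]\vdash\bot$ by gluing over the images of $t$ further indices. Each case is a map $\mu$ on a $(t+1)$-set, and non-injective cases are refuted as above. If $\mu$ is injective, the observation gives a $t$-set $J$ with $c(J)\ne c'(\mu J)$. Choose $u$ with $s(u)=J$. A pair $(u,v)$ is excluded by $[\mu]$ unless $v\in X$ and $s(v)=\mu J$, and in that case it is excluded by $[c,c']$. The totality axiom for $u$ thus witnesses $K[c,c'][\mu]\vdash\bot$.

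Now call an injection $\mu\colon[j]\to[k]$ \emph{proper} if its pairs are admissible and it preserves colours. Two proper maps on $[j]$ differ by a permutation of $D$ that preserves $c'$. All even permutations of this kind are induced by $\Gamma_{c'}$. So for each $j$, the proper maps form at most two $\Gamma_{c'}$-orbits.

By downward induction on $j$, we frame $K[c,c'][\mu]$ for one $\mu$ in each orbit. Frames for other proper maps are obtained by renaming when needed. For $j=k$, the cluster has the same solutions as $K[\mu]$, whose frame we use. For $j<k$, glue over the image of $j+1$. Each extension of $\mu$ is non-injective, violates the colours, or is proper, and all three cases have been handled. At $j=0$ we have framed $K[c,c']$.

(ii) It suffices to derive $M\vdash\neg x_{u,v}$ for each added pair $(u,v)$. Glue over the images $\mu$ of the $t$ indices in $s(u)$. If $\mu$ is non-injective or violates the colours, then $M[\mu]\vdash\bot$. Otherwise $\mu(s(u))\ne s(v)$, so $v\notin P_{\mu(i)}$ for some $i\in s(u)$. Then $[\mu]$ excludes $(u,v)$, and $M[\mu]\vdash\neg x_{u,v}$ by a tautology.

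Every case distinction above has at most $k^t\le n^{\log n}$ cases, and we make polynomially many of them.
\end{proof}

A colour class is \emph{dominant} if it has more than $3k/4$ elements.

\begin{lemma}\label{lem:shrink}
If $c'$ has no dominant class, then every $\Gamma_{c'}$-orbit in $X$ has size at most $7|X|/8$.
\end{lemma}
\begin{proof}
Choose a $t$-set $J$, an index $i\in J$ and an index $i'\notin J$ uniformly at random. Let $J'$ arise from $J$ by replacing $i$ with $i'$. Then $J'$ is a uniform $t$-set, and $(i,i')$ is a uniform pair of distinct indices. Hence $c'(J)\ne c'(J')$ with probability at least $1/4$. If some value of $c'(J)$ has probability $\theta$, the same event has probability at most $2(1-\theta)$. Thus $\theta\le7/8$. The claim follows because $c'(s(v))$ is constant on orbits and the fibres of $s$ have equal size.
\end{proof}

\subsection{Local Certificates}

The following construction is due to Babai~\cite{Bab16}. Let $\Lambda\in\{G,H\}$, and let $R\subseteq D$ have $r$ elements. Start with $W_0=\emptyset$ and with the setwise stabiliser $\Delta_0$ of $R$ in $\Gamma$. If $\Delta_a$ is a giant on $R$, put
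\begin{align*}
W_{a+1}&=\{(v,v')\in W\mid v\text{ or }v'\text{ is affected for }\Delta_a\},\\
\Delta_{a+1}&=\{\gamma\in\Delta_a\mid\gamma\text{ preserves }E(\Lambda)\cap W_{a+1}\}.
\end{align*}
Otherwise leave both unchanged. As the groups shrink, the sets of affected vertices grow. So the sets $W_a$ increase, and the process is stationary after at most $n+1$ rounds. We denote the final set by $W(\Lambda,R)$.

By a \emph{tuple} we mean a sequence of at most $r$ distinct elements of $D$.

\begin{defi}[Type]
If the tuple $T$ has length $r$ and underlying set $R$, the \emph{type} of $(\Lambda,T)$ is the $\Gamma$-orbit of the triple
\[
\bigl(T,\ W(\Lambda,R),\ E(\Lambda)\cap W(\Lambda,R)\bigr).
\]
For a shorter tuple, the type is the multiset of the types of $(\Lambda,Ti)$, where $i\in D$ does not occur in $T$. In this case we also define a colouring $c_{\Lambda,T}$ of $[k]$. An index $i\notin D$ has colour $(0,i)$, the $a$-th entry of $T$ has colour $(1,a)$, and any other index $i$ is coloured by the type of $(\Lambda,Ti)$.
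\end{defi}

Two tuples of the same length $j<r$ have equal types exactly when each colour occurs equally often in their colourings. Applying the same permutation of positions to two tuples preserves equality of types. This is clear for length $r$, and follows for shorter tuples by downward induction. In particular, the partition into colour classes of $c_{\Lambda,T}$ does not depend on the order of $T$.

\begin{lemma}[Symmetric tuples]\label{lem:full}
Let $T$ have length $r$. If all reorderings of $T$ have the same type in $H$, then the entries of $T$ lie in one orbit of $\Gamma^W$.
\end{lemma}
\begin{proof}
Let $R$ be the underlying set. Every permutation of $R$ is induced by some $\gamma\in\Delta_0$ that preserves $E(H)\cap W(H,R)$. If $\gamma\in\Delta_a$, then $\gamma$ preserves $W_{a+1}\subseteq W(H,R)$, and hence $\gamma\in\Delta_{a+1}$. The final group $\Delta$ is therefore a giant on $R$.

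By Theorem~\ref{thm:babai}, so is the pointwise stabiliser in $\Delta$ of the unaffected vertices. This subgroup preserves $E(H)\cap W(H,R)$ and fixes every pair in $W\setminus W(H,R)$. It is thus contained in $\Gamma^W$.
\end{proof}

For tuples $U,T$ of equal length, $[U\to T]$ imposes the pairs of corresponding entries.

\begin{lemma}[Refuting unequal types]\label{lem:types}
In $n^{O(\log n)}f(m/2)$ steps we can obtain $L[U\to T]\vdash\bot$ for all tuples of equal length such that $(G,U)$ and $(H,T)$ have different types. Afterwards, for any tuples $U,T$ of equal length less than $r$,
\begin{equation}\label{eq:discharge}
L[c_{G,U},c_{H,T}]\vdash C\qquad\text{yields}\qquad L[U\to T]\vdash C
\end{equation}
in $n^{O(\log n)}$ steps.
\end{lemma}
\begin{proof}
There are $n^{O(\log n)}$ pairs of tuples. First let $U,T$ have length $r$. Let $\Delta_a,W_a$ be the sequences for $H$ and $T$, and let $N_a$ be the pointwise stabiliser of $T$ in $\Delta_a$. We frame $K[U\to T]+W_a$ for $a=0,1,\dots$ in turn. As long as this cluster has solutions, its group is $N_a$.

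Suppose that $\Delta_a$ is a giant on the entries of $T$, and let $v$ be affected. Then $N_a$ is not transitive on the $\Delta_a$-orbit of $v$. Otherwise $\Delta_a=N_a(\Delta_a)_v$, and the stabiliser of $v$ would be a giant. Since $N_a$ is normal in $\Delta_a$, it divides this orbit into at least two parts of equal size. Hence $W_{a+1}$ is a window of grain at most $m/2$ for the current cluster, and the next round costs at most $f(m/2)$ steps.

Suppose that the final cluster has a solution $\pi$, and let $\Delta'_a,W'_a$ be the sequences for $G$ and $U$. We claim that
\[
\pi\Delta'_a\pi^{-1}=\Delta_a\qquad\text{and}\qquad\pi W'_a=W_a
\]
for all $a$. This holds for $a=0$ because $\pi\in\Gamma$ and $\pi U=T$. If it holds for $a$, then either both groups are giants or neither is, and in the latter case nothing changes. In the former case $\pi$ matches their affected vertices and preserves $W$, so $\pi W'_{a+1}=W_{a+1}$. Being a solution, $\pi$ then maps $E(G)\cap W'_{a+1}$ onto $E(H)\cap W_{a+1}$, which gives the claim for $a+1$.

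Thus $\pi$ witnesses that the types are equal. If they differ, the final cluster has no solutions and we have derived $\bot$ in it. It is refined by $L[U\to T]$.

Now let the length be $j<r$, and assume that length $j+1$ has been treated. Put $c=c_{G,U}$, $c'=c_{H,T}$ and $M=L[U\to T]$. Let $(i,p)$ be admissible with $c(i)\ne c'(p)$, so that $i,p\in D$. If $i$ occurs in $U$ or $p$ occurs in $T$, the imposed pairs do not form a partial injection. Otherwise $(G,Ui)$ and $(H,Tp)$ have different types. In both cases $M[i\to p]\vdash\bot$, so Lemma~\ref{lem:colour}(ii) gives~\eqref{eq:discharge}.

Finally, if $(G,U)$ and $(H,T)$ have different types, then $K[c,c']$ has no solutions. Lemma~\ref{lem:colour}(i) gives $K[c,c']\vdash\bot$, and we apply~\eqref{eq:discharge}.
\end{proof}

\subsection{Splitting or Choosing Freely}

The next lemma is related to Babai's Design Lemma~\cite{Bab16} and to the splitting of tournaments in~\cite{BL83}. Its second outcome lets us discard cases by means of automorphisms, as practical isomorphism solvers do~\cite{McK81}.

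\begin{lemma}[Dichotomy]\label{lem:dichotomy}
Suppose that the empty tuple has the same type in $G$ and $H$. Then at least one of the following holds.
\begin{enumerate}[label=(\roman*)]
\item For some tuple $U$ of length less than $r$, the colouring $c_{G,U}$ has no dominant class.
\item There is $i\in D$ such that the set $O$ of all $p\in D$ for which $(H,p)$ has the type of $(G,i)$ has more than $3k/4$ elements and lies in one orbit of $\Gamma^W$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that~(i) fails. Call $(\Lambda,T)$ \emph{generic} if each entry of $T$ lies in a dominant class of the colouring belonging to the preceding entries. Generic tuples of every length up to $r$ exist in $G$.

We first show that all generic tuples of length $j$, in either graph, have the same type. For $j=0$ this is the hypothesis. If it holds for some $j<r$, then the colourings of these tuples use each colour equally often. Since~(i) fails, they share a dominant colour. That colour is the type of all their generic extensions. The argument also shows that every generic tuple extends to one of length $r$.

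Next let $S$ be a generic tuple in $H$ of length $j\le r-2$. More than $(3k/4)^2>k^2/2$ pairs $(p,p')$ make $Spp'$ generic. So for some pair, both $Spp'$ and $Sp'p$ are generic. Colour classes do not depend on the order of a tuple, so these two tuples have a common generic continuation to length $r$. Hence exchanging positions $j+1$ and $j+2$ preserves the generic type of length $r$. These exchanges generate $\Sym(r)$. By Lemma~\ref{lem:full}, the entries of any generic $r$-tuple in $H$ lie in one orbit of $\Gamma^W$.

Choose $i$ with $(G,i)$ generic. Then $O$ is the dominant class for the empty tuple in $H$. For $p\in O$, the orbit of $p$ contains every $p'$ for which $pp'$ is generic, and so has more than $3k/4$ elements. There is only one such orbit, which proves~(ii).
\end{proof}

\begin{prop}[Johnson step]\label{prop:johnson}
Under~\eqref{eq:large}, the cluster $L$ can be framed in $n^{O(\log n)}f(7m/8)$ steps.
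\end{prop}
\begin{proof}
Apply Lemma~\ref{lem:types}. If the empty tuple has different types in $G$ and $H$, then $L\vdash\bot$ and we are done. Otherwise apply Lemma~\ref{lem:dichotomy}.

In case~(i), put $c=c_{G,U}$. For each tuple $T$ of the same length as $U$, put $c'=c_{H,T}$ and frame $K[c,c']$ by Lemma~\ref{lem:colour}. If this cluster has solutions, then $c'$ has no dominant class. By Lemma~\ref{lem:shrink}, the window $W$ then has grain at most $7m/8$ for it. So $L[c,c']=K[c,c']+W$ can be framed in $f(7m/8)$ steps.

Let $\neg\alpha$ belong to a frame of $L$. Then $\alpha$ is dead in $L[c,c']$, so Lemma~\ref{lem:query} and~\eqref{eq:discharge} give $L[U\to T]\vdash\neg\alpha$. Gluing over the images of the entries of $U$ gives $L\vdash\neg\alpha$. There are $n^{O(\log n)}$ cases.

In case~(ii), choose one $p_0\in O$ and frame $K[i\to p_0]$. This cluster has solutions, and its group has a Johnson action on $X$ with $D\setminus\{p_0\}$ in place of $D$. Since $|D|\ge|O|>3k/4$, condition~\eqref{eq:large} still holds. By induction on $|D|$ we frame $K[i\to p_0]+W=L[i\to p_0]$.

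The group $\Gamma^W$ preserves $L$, so renaming frames $L[i\to p]$ for every $p\in O$. For $p\in D\setminus O$ we already have $L[i\to p]\vdash\bot$. Lemma~\ref{lem:glue}(iii) now frames $L$.

Case~(ii) makes a single inductive call, with the same $k$ and $m$. The total cost is therefore a sum over at most $k$ rounds of $n^{O(\log n)}f(7m/8)$ steps each.
\end{proof}

\section{Refutations of Isomorphism Formulas}\label{sec:main}

It remains to combine the Johnson step with Luks's recursion over orbits and blocks.

\subsection{Arbitrary Graphs}

\begin{thm}[Quasipolynomial refutations]\label{thm:main}
If $G$ and $H$ are non-isomorphic graphs on $n$ vertices, then $\ISO(G,H)$ has an SR-II refutation of length $n^{O(\log^2 n)}$.
\end{thm}
\begin{proof}
We show that
\begin{equation}\label{eq:rec}
f(m)\le n^{O(1)}\quad(1\le m<2),\qquad f(m)\le n^{O(\log n)}f(7m/8)\quad(m\ge2).
\end{equation}
Iterating $O(\log n)$ times gives $f(n^2)\le n^{O(\log^2 n)}$. The cluster $K_0$ of Example~\ref{ex:start} is framed, and $K_0+V\times V$ has no solutions. Its set $Z$ is empty, so framing it produces the empty clause.

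A window can be added in at most $n^2$ rounds. In each round we take a pair not yet covered and add the product of the orbits of its entries under the current group. The groups only shrink, so this product lies in the window and its size is at most the original grain. It thus suffices to prove the bounds~\eqref{eq:rec} for a framed cluster $K$ with group $\Gamma$ and a single product $W=X\times Y$ of orbits, with $|W|=m$.

\emph{Single pairs.} Let $W=\{(v,v')\}$. All solutions of $K$ give the same preimages $u,u'$ to $v,v'$. If they satisfy the new axioms, the old frame serves. Otherwise every map on $\{u,u'\}$ is dead in $K$ or falsifies a new axiom. Lemma~\ref{lem:query} and branching give $\bot$.

Now let $m\ge2$. Transposing $W$ does not change its axioms, so assume $|X|\ge2$. Choose a system of at least two blocks of $X$ on which $\Gamma$ acts primitively, and apply Theorem~\ref{thm:liebeck}.

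\emph{Small base.} Suppose that the action has a base of fewer than $9\log n$ blocks. Distinguish cases by their images, and frame each case by Lemma~\ref{lem:glue}(i). The group of each case fixes every block, so $W$ has grain at most $m/2$ for it. Add $W$ in each case, and glue by Lemma~\ref{lem:glue}(iii). This costs $n^{O(\log n)}f(m/2)$ steps.

\emph{Product action.} Otherwise the block of $v\in X$ is a tuple $(s_1(v),\dots,s_\ell(v))$ of $t$-subsets of $[k]$. The sets
\[
P_{a,i}=\{v\in X\mid i\in s_a(v)\}\qquad(a\in[\ell],\ i\in[k])
\]
are distinct and are permuted by $\Gamma$. Choose $v,v'$ with $s_a(v)\cap s_a(v')=\{i\}$ and with disjoint sets in all other coordinates. Then $P_{a,i}$ is the only one of these sets containing both vertices, so it is pinned.

If $k<2r$, distinguish cases by the images of $P_{1,1},\dots,P_{1,k}$. The group of each case preserves all fibres of some $s_a$. Again $W$ has grain at most $m/2$, and we conclude as for a small base.

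If $k\ge2r$, distinguish cases by the image of $P_{1,k}$ only. The group of a case is the stabiliser of some $P_{a,p}$. It has a Johnson action on $X$ with $s=s_a$ and $D=[k]\setminus\{p\}$, and~\eqref{eq:large} holds. Apply Proposition~\ref{prop:johnson} in each of the at most $n^2$ cases, and glue. This proves~\eqref{eq:rec}.
\end{proof}

\begin{rem}[Extended resolution]
A line $C$ with support $A$ corresponds to the tautology $\bigwedge A\to C$, and a symmetry step corresponds to a substitution. Extended Frege polynomially simulates Frege with substitution~\cite{KP89}. The bound of Theorem~\ref{thm:main} therefore also holds for extended Frege and extended resolution.
\end{rem}

\subsection{Graphs of Bounded Degree}

For bounded degree, the calculus of Section~\ref{sec:clusters} can follow Luks's algorithm~\cite{Luk82} with polynomial overhead.

\begin{thm}[Polynomial refutations]\label{thm:degree}
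For each fixed $d$, if $G$ and $H$ are non-isomorphic graphs on $n$ vertices with maximum degree at most $d$, then $\ISO(G,H)$ has an SR-II refutation of length polynomial in $n$.
\end{thm}
\begin{proof}
Call a group \emph{bounded} if its composition factors have order at most $d!$. This property passes to subgroups, quotients and extensions. Let $e\ge1$ be the corresponding exponent from Theorem~\ref{thm:bcp}.

Let $K$ be framed, and let $X$ be a non-empty invariant set on which its group induces a bounded group. We claim that $K+X\times V$ can be framed in $|X|^{e+2}B$ steps, for a suitable $B=n^{O(d+1)}$. The proof is by induction on $|X|$.

Let $X=\{v\}$, let $u$ be the common preimage of $v$, and let $\alpha$ be dead in $K+X\times V$. Branch over the images of $u$ and its neighbours. Using surjectivity, branch also over the preimages of the neighbours of $v$. This gives at most $n^{2d+1}$ sets $\beta$. If $\alpha\cup\beta$ is dead in $K$, use Lemma~\ref{lem:query}. Otherwise it lies in a solution of $K$ that does not map the neighbourhood of $u$ onto that of $v$. Then $\beta$ falsifies a new axiom. In both cases we obtain $\neg\alpha\vee\neg\beta$, and hence $\neg\alpha$.

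If $X$ has several orbits, treat them one after another. The bound follows from superadditivity.

If $X$ is an orbit of size at least two, take a system of $q\ge2$ blocks with primitive action. Distinguish cases by the image of one block after another. Apply Lemma~\ref{lem:glue} to the current cluster each time, so that only cases with solutions arise. The resulting tree has depth at most $q$ and at most $q^e$ leaves. At each leaf all blocks are invariant, and we treat them in turn by induction. After gluing, the cost is at most
\[
q^{e+1}\bigl((|X|/q)^{e+2}+1\bigr)B\le|X|^{e+2}B.
\]
This proves the claim.

Now suppose that the component of $G$ rooted at $u$ is not isomorphic to the component of $H$ rooted at $v$. Let $X_j$ be the ball of radius $j$ around $v$ in $H$. Frame $K_0[\{u\}\to\{v\}]$, and add the windows $X_0\times V,X_1\times V,\dots$ in turn.

After $X_j\times V$ has been added, the group preserves $X_0,\dots,X_{j+1}$. For $i\le j$, the pointwise stabiliser of $X_i$ has orbits of size at most $d$ on $X_{i+1}\setminus X_i$, since each such vertex has a fixed neighbour. So the group induced on $X_{j+1}$ is bounded, and the claim applies to the next window.

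A solution of the final cluster would give an isomorphism of the rooted components. We therefore derive
\[
\bigvee_{v'\ne v}x_{u,v'}\vee\bigvee_{u'\ne u}x_{u',v},
\]
and from this $\neg x_{u,v}$ by functionality and injectivity.

Since $G\not\cong H$, some isomorphism type of rooted component occurs at more vertices of $G$ than of $H$. Let $S$ and $S'$ be these sets of vertices. We can derive the negation of every literal of $\Hall(S,S')$, so Lemma~\ref{lem:hall} completes the refutation.
\end{proof}

\subsection{Tightness of the Construction}

By the lower bound of~\cite{TW23}, the local rule in Theorem~\ref{thm:main} cannot be replaced by the global rule. On the other hand, we have used neither sign changes nor the dynamic rule of~\cite{Sze05}, which admits symmetries of sets of derived clauses.

\begin{rem}[Open question]\label{rem:open}
We have not determined whether polynomial length suffices for all graphs. If it does, then graph isomorphism is in $\mathsf{coNP}$, which is itself a long-standing open problem. By Theorem~\ref{thm:degree}, a superpolynomial lower bound would need graphs of unbounded degree.
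\end{rem}

\section{Conclusion}

Resolution with the local symmetry rule certifies non-isomorphism of arbitrary graphs in quasipolynomial length, and of graphs of bounded degree in polynomial length. The exponential lower bounds for resolution and for the global rule therefore do not extend to it. The refutations keep the assumptions that define a cluster as literals, use the symmetries of that cluster, and glue afterwards. The theorems on permutation groups serve only to show that short refutations exist. Checking one requires only resolution steps and comparisons of renamed axioms.

Besides Remark~\ref{rem:open}, it is natural to ask whether Frege systems, which have neither extension nor renaming, also admit quasipolynomial refutations of all isomorphism formulas.

\begin{thebibliography}{99}

\bibitem{AU00} N. H. Arai and A. Urquhart. Local symmetries in propositional logic. In \emph{TABLEAUX}, 2000.

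\bibitem{Bab16} L. Babai. Graph isomorphism in quasipolynomial time. In \emph{STOC}, 2016. Full version: arXiv:1512.03547.

\bibitem{BCP82} L. Babai, P. J. Cameron, and P. P. P\'alfy. On the orders of primitive groups with restricted nonabelian composition factors. \emph{J. Algebra} 79, 1982.

\bibitem{BL83} L. Babai and E. M. Luks. Canonical labeling of graphs. In \emph{STOC}, 1983.

\bibitem{BG15} C. Berkholz and M. Grohe. Limitations of algebraic approaches to graph isomorphism testing. In \emph{ICALP}, 2015.

\bibitem{CFI92} J.-Y. Cai, M. F\"urer, and N. Immerman. An optimal lower bound on the number of variables for graph identification. \emph{Combinatorica} 12, 1992.

\bibitem{Gae26} N. Gaevoy. The power of small symmetries. arXiv:2606.25895, 2026.

\bibitem{Hel17} H. A. Helfgott. Isomorphismes de graphes en temps quasi-polynomial. \emph{S\'eminaire Bourbaki}, Expos\'e 1125, 2017.

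\bibitem{KP89} J. Kraj\'{\i}\v{c}ek and P. Pudl\'ak. Propositional proof systems, the consistency of first order theories and the complexity of computations. \emph{J. Symbolic Logic} 54, 1989.

\bibitem{Kri85} B. Krishnamurthy. Short proofs for tricky formulas. \emph{Acta Informatica} 22, 1985.

\bibitem{Lie84} M. W. Liebeck. On minimal degrees and base sizes of primitive permutation groups. \emph{Arch. Math.} 43, 1984.

\bibitem{Luk82} E. M. Luks. Isomorphism of graphs of bounded valence can be tested in polynomial time. \emph{J. Comput. Syst. Sci.} 25, 1982.

\bibitem{McK81} B. D. McKay. Practical graph isomorphism. \emph{Congressus Numerantium} 30, 1981.

\bibitem{OWWZ14} R. O'Donnell, J. Wright, C. Wu, and Y. Zhou. Hardness of robust graph isomorphism, Lasserre gaps, and asymmetry of random graphs. In \emph{SODA}, 2014.

\bibitem{SS21} P. Schweitzer and C. Seebach. Resolution with symmetry rule applied to linear equations. In \emph{STACS}, 2021. arXiv:2101.05142.

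\bibitem{SHKS} P. Seip, C. Hofstadler, M. Kauers, and M. Seidl. Symmetries of dependency quantified Boolean formulas. arXiv preprint, first version October 2024.

\bibitem{Sim71} C. C. Sims. Computation with permutation groups. In \emph{SYMSAC}, 1971.

\bibitem{Sze05} S. Szeider. The complexity of resolution with generalized symmetry rules. \emph{Theory Comput. Syst.} 38, 2005.

\bibitem{Tor13} J. Tor\'an. On the resolution complexity of graph non-isomorphism. In \emph{SAT}, 2013.

\bibitem{TW23} J. Tor\'an and F. W\"orz. Number of variables for graph differentiation and the resolution of graph isomorphism formulas. \emph{ACM Trans. Comput. Log.} 24, 2023.

\bibitem{Urq99} A. Urquhart. The symmetry rule in propositional logic. \emph{Discrete Appl. Math.} 96--97, 1999.

\end{thebibliography}

\end{document}
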